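\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sG}{\mathsf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\texte}{\mathrm e}
\newcommand{\textd}{\mathrm d}
\newcommand{\hate}{\hat{\mathrm e}}

\title[Anomalous heat-kernel decay in four dimensions]
{A short proof of anomalous heat-kernel decay\\ for random conductances in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
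We consider the random walk on $\Z^4$ driven by i.i.d.\ conductances with values in $(0,1]$. Biskup and Boukhadra proved that, given any $\lambda_n\uparrow\infty$, the conductance law can be chosen so that the quenched return probability satisfies
$$
\sP_\omega^{2n}(0,0)\ge C(\omega)\frac{\log n}{\lambda_n n^2}
$$
along a non-random sequence of times, with $C(\omega)>0$ almost surely. Their proof rests on upper and lower heat-kernel bounds for a coarse-grained walk on a percolation cluster. We give an elementary proof that needs neither these bounds nor the coarse-graining. The logarithm comes from the reversibility of the environment seen from the walk and the Cauchy--Schwarz inequality. The only input from percolation theory is the Peierls argument in the plane.
\end{abstract}

\maketitle

\section{Introduction and Results}

\noindent
A random walk among random conductances can scale to Brownian motion and yet return to its starting point far more often than this scaling suggests. This note concerns the borderline dimension for that effect. To describe the model, write $\B^d$ for the set of nearest-neighbor edges of $\Z^d$. An environment is an element $\omega=(\omega_b)$ of $\Omega:=(0,1]^{\B^d}$. The walk in $\omega$ is the discrete-time Markov chain $(X_t)_{t\ge0}$ with kernel
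\begin{equation}
\sP_\omega(x,y):=\frac{\omega_{xy}}{\pi_\omega(x)},
\qquad
\pi_\omega(x):=\sum_{y}\omega_{xy},
\end{equation}
where $\omega_{xy}:=0$ unless $x$ and $y$ are neighbors. We write $P^x_\omega$ and $E^x_\omega$ for its law and expectation when $X_0=x$. The environment has law $\PP$, with expectation $\E$.

Suppose that $\PP$ is i.i.d.\ and $d\ge2$. Then a non-degenerate quenched invariance principle holds (Mathieu~\cite{Mathieu}, Biskup and Prescott~\cite{BP}). The corresponding decay $n^{-d/2}$ of the return probability is known for uniformly elliptic conductances (Delmotte~\cite{Delmotte}) and for the supercritical percolation cluster (Barlow~\cite{Barlow}), but small conductances can destroy it. Fontes and Mathieu~\cite{FM} saw this first, for the averaged heat kernel of a related model. In the quenched setting, Berger, Biskup, Hoffman and Kozma~\cite{BBHK} proved that, almost surely,
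\begin{equation}
\label{E:upper}
\sP_\omega^{2n}(0,0)=
\begin{cases}
O(n^{-d/2}),&d=2,3,\\
O(n^{-2}\log n),\quad&d=4,\\
o(n^{-2}),&d\ge5.
\end{cases}
\end{equation}
They also showed by examples that the last line cannot be improved, and they obtained the logarithm in $d=4$ for environments that change with~$n$. Boukhadra~\cite{B1,B2} gave examples with power-law tails in $d\ge5$.

The problem for a fixed environment in $d=4$ was solved by Biskup and Boukhadra~\cite[Theorem~1.1]{BiBo}. Our aim is to give a short proof of their result:

\begin{theorem}[Biskup and Boukhadra]
\label{T:main}
Let $d=4$ and let $\lambda_n\uparrow\infty$. One can find an i.i.d.\ law $\PP$ with $\PP(0<\omega_b\le1)=1$, deterministic integers $n_k\to\infty$ and a $\PP$-a.s.\ positive random variable $C(\omega)$ such that
\begin{equation}
\label{E:main}
\sP_\omega^{2n}(0,0)\ge C(\omega)\frac{\log n}{\lambda_n n^2},
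\qquad n\in\{n_k\colon k\ge1\}.
\end{equation}
\end{theorem}

The factor $\lambda_n$ is necessary, because Biskup, Louidor, Rozinov and Vandenberg-Rodes~\cite{BLRV} improved the middle line of \eqref{E:upper} to $o(n^{-2}\log n)$.

The argument of~\cite{BiBo} is the only earlier proof of Theorem~\ref{T:main} that we know of. Like the examples in~\cite{BBHK}, it uses \emph{traps}: strong edges cut off by edges of conductance about $1/n$. Traps are rare, and the difficulty is to show that the walk nevertheless finds its share of them on each of about $\log n$ spatial scales. In~\cite{BiBo} this is done by passing to the walk induced on a percolation cluster, controlling the time change, and estimating two moments of the number of visits to traps. These estimates call for a Nash-type heat-kernel lower bound adapted from~\cite{Barlow}, the Green's function bounds of Barlow and Hambly~\cite{BH}, and the slab theorem of Grimmett and Marstrand~\cite{GM}.

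We keep the traps but avoid having to locate a rare set. Consider instead the vertices from which a trap can be reached in at most $L$ steps over reasonably strong edges. For large $L$ these vertices have density close to \emph{one}. Stationarity alone then forces the walk to spend most of its time among them, with no need for mixing or even ergodicity. Steering the walk from such a vertex to its trap costs a factor that is exponentially small in~$L$. This is harmless, because $L$ can be fixed \emph{before} the scale $n$ of the traps is chosen, and so the cost is absorbed by~$\lambda_n$.

\begin{remarks}
(1) Several ingredients are borrowed. The traps and the use of a law with sparse atoms come from~\cite{BBHK,BiBo}. Our Lemma~\ref{L:trap} is a variant of \cite[Lemmas~2.1 and~2.5]{BiBo}, and attaching traps to a lower-dimensional cluster, as we do in Section~\ref{S:density}, is a device from the proof of \cite[Lemma~4.2]{BiBo}. Lemma~\ref{L:diffusive} is classical; see De Masi, Ferrari, Goldstein and Wick~\cite{DFGW} and the notion of Markov type due to Ball~\cite{Ball}. The idea that such a displacement bound can replace heat-kernel estimates in a critical dimension appears in the work of Halberstam and Hutchcroft on collisions~\cite{HH1} and intersections~\cite[Section~4]{HH2} of random walks, and our Key Lemma is in the same spirit. What we add is the passage to a set of density close to one, and the order of choices that makes it affordable. All of the lemmas are proved below.

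(2) Besides Theorem~\ref{T:main}, the paper~\cite{BiBo} contains an intermediate estimate (Proposition~2.2 there) that applies to a whole class of laws and is linear in the trap density. We neither use nor recover it. Our constants are much poorer, which affects only the sparseness of the sequence $(n_k)$.
\end{remarks}

In Section~\ref{S:steps} we prove the trapping estimate and derive Theorem~\ref{T:main} from two further statements, the Key Lemma and a density estimate. These are proved in Sections~\ref{S:key} and~\ref{S:density}, respectively.

\section{Main steps of the proof}
\label{S:steps}

\noindent
From now on $d=4$, so that $\pi_\omega\le8$. We write $|x|$ for the Euclidean norm and set $\hate:=(0,0,0,1)$. The central quantity is the truncated Green's function
\begin{equation}
\sG_{\omega,n}(x):=\sum_{1\le t\le n/2}\sP_\omega^t(0,x).
\end{equation}
We begin by specifying the traps and the vertices that have access to them.

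\begin{definition}
Let $n\ge2$. A vertex $y$ is an \emph{entrance at scale $n$} if the edge $T_y:=\{y+\hate,y+2\hate\}$ has conductance $1$ and the fourteen other edges that meet $T_y$ have conductance $1/n$. We then call $T_y$ a \emph{trap}. For $a\in(0,1]$ and an integer $L\ge1$, let $S_\omega(n,a,L)$ be the set of vertices that are joined to an entrance at scale $n$ by a path of at most $L$ edges (possibly none), each of conductance at least~$a$.
\end{definition}

The first step is deterministic. What matters is that its constant does not depend on~$n$.

\begin{lemma}[Trapping]
\label{L:trap}
For all $a\in(0,1]$ and $L\ge1$ there is $c(a,L)>0$ such that, for all $\omega\in\Omega$ and $n>2L$,
\begin{equation}
\label{E:trap}
\sP_\omega^{2n}(0,0)\ge c(a,L)\,\frac{\pi_\omega(0)}{n^2}
\sum_{x\in S_\omega(n,a,L)}\sG_{\omega,n}(x)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be an entrance at scale $n$. From $y$, the walk steps into $T_y$ with probability at least $1/(8n)$. Once there, it stays in $T_y$ at each step with probability $(1+7/n)^{-1}\ge\texte^{-7/n}$. Decomposing according to the last time $t<n$ at which the walk is outside $T_y$, we get
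\begin{equation}
P_\omega^0(X_n\in T_y)\ge\frac{\texte^{-7}}{8n}\sum_{t=0}^{n-1}\sP_\omega^t(0,y).
\end{equation}
Suppose that $x$ is joined to $y$ by a path of $s\le L$ edges of conductance at least~$a$. Then $\sP_\omega^{t+s}(0,y)\ge(a/8)^L\,\sP_\omega^t(0,x)$ for all $t$. Since $n/2+L<n$, it follows that
\begin{equation}
\label{E:enter}
P_\omega^0(X_n\in T_y)\ge\frac\delta n\,\sG_{\omega,n}(x),
\qquad\text{where}\quad
\delta:=\frac{\texte^{-7}}8\Bigl(\frac a8\Bigr)^L.
\end{equation}

Distinct entrances have vertex-disjoint traps, because a trap meets no other edge of conductance one. Reversibility and the inequality $u^2+v^2\ge\frac12(u+v)^2$ therefore give
\begin{equation}
\label{E:square}
\sP_\omega^{2n}(0,0)
=\sum_{z}\sP_\omega^n(0,z)^2\,\frac{\pi_\omega(0)}{\pi_\omega(z)}
\ge\frac{\pi_\omega(0)}{16}\sum_{y}P_\omega^0(X_n\in T_y)^2,
\end{equation}
where $y$ runs over the entrances at scale $n$. Assign to each $x\in S_\omega(n,a,L)$ an entrance $y$ within distance $L$ for which \eqref{E:enter} holds. No $y$ is assigned more than $(2L+1)^4$ times, so \eqref{E:square} yields \eqref{E:trap} with $c(a,L):=\frac1{16}\delta^2(2L+1)^{-4}$.
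\end{proof}

For the simple random walk on $\Z^4$ the Green's function decays like $|x|^{-2}$, and the sum of its squares diverges logarithmically. The second step shows that this lower bound survives in every shift-invariant environment, even after a set of small density is removed from the sum. Define the shifts by $(\tau_x\omega)_{yz}:=\omega_{x+y,x+z}$ and let
\begin{equation}
\Q(\textd\omega):=\frac{\pi_\omega(0)}{\E\pi_\omega(0)}\,\PP(\textd\omega).
\end{equation}
Since $\pi_\omega(0)>0$, the measures $\Q$ and $\PP$ have the same null sets.

\begin{lemma}[Key Lemma]
\label{L:key}
Let $\PP$ be a shift-invariant law on $\Omega$, let $\epsilon\in(0,1)$, and let $\cA\subset\Omega$ be an event with $\Q(\cA)\ge1-\epsilon$. Then for each $n\ge2$, with $\Q$-probability at least $1-4\epsilon$,
\begin{equation}
\label{E:key}
\sum_{x\colon\tau_x\omega\in\cA}\sG_{\omega,n}(x)^2\ge\Bigl(\frac\epsilon{60}\Bigr)^2\log n.
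\end{equation}
\end{lemma}

The third step is the construction of the environment. We fix its geometry first and the values of the conductances afterwards. Let $(\xi_b)_{b\in\B^4}$ be i.i.d.\ \emph{labels} in $\{0,1,2,\dots\}$ with
\begin{equation}
\PP(\xi_b\ge k)=10^{-k},\qquad k\ge0.
\end{equation}
Any sequence of integers $1=n_0<n_1<n_2<\cdots$ then defines an i.i.d.\ environment with values in $(0,1]$ by
\begin{equation}
\label{E:env}
\omega_b:=1/n_{\xi_b}.
\end{equation}
We write $\PP$ both for the law of the labels and for that of $\omega$.

\begin{lemma}[Density estimate]
\label{L:density}
There are integers $L_k\ge1$, not depending on the sequence $(n_j)$, such that the environment \eqref{E:env} satisfies
\begin{equation}
\label{E:density}
\PP\bigl(0\notin S_\omega(n_k,1/n_{k-1},L_k)\bigr)\le10^{-k},\qquad k\ge1.
\end{equation}
\end{lemma}

These three statements combine as follows.

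\begin{proof}[Proof of Theorem~\ref{T:main} from Lemmas~\ref{L:key} and~\ref{L:density}]
Take $(L_k)$ from Lemma~\ref{L:density} and set $\epsilon_k:=2\cdot10^{-k}$. Starting from $n_0:=1$, choose successively $n_k>\max\{n_{k-1},2L_k\}$ so large that
\begin{equation}
\label{E:choice}
\lambda_{n_k}\,c(1/n_{k-1},L_k)\Bigl(\frac{\epsilon_k}{60}\Bigr)^2\ge1.
\end{equation}
This is possible because $\lambda_n\to\infty$ and the other two factors do not involve~$n_k$. Define the environment by \eqref{E:env}, and let
\[
\cA_k:=\bigl\{\omega\colon 0\in S_\omega(n_k,1/n_{k-1},L_k)\bigr\}.
\]
Then $\tau_x\omega\in\cA_k$ if and only if $x\in S_\omega(n_k,1/n_{k-1},L_k)$. Since $\E\pi_\omega(0)\ge8\cdot\frac9{10}$, we have $\Q\le2\PP$, and so $\Q(\cA_k)\ge1-\epsilon_k$ by \eqref{E:density}.

Apply the Key Lemma to $\cA_k$, $\epsilon_k$ and $n_k$, and insert the result into \eqref{E:trap}. In view of \eqref{E:choice}, we find that
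\begin{equation}
\label{E:final}
\frac{\lambda_{n_k}n_k^2}{\log n_k}\,\sP_\omega^{2n_k}(0,0)\ge\pi_\omega(0)
\end{equation}
with $\Q$-probability at least $1-4\epsilon_k$. By the Borel--Cantelli lemma, \eqref{E:final} holds for all but finitely many $k$, almost surely under $\Q$ and hence under~$\PP$. The left-hand side of \eqref{E:final} is positive for every $k\ge1$. Its infimum over $k\ge1$ is thus almost surely positive, and we take it as $C(\omega)$.
\end{proof}

\section{Proof of the Key Lemma}
\label{S:key}

\noindent
In this section $\PP$ is any shift-invariant law on $\Omega$. We write $\bE:=E_\Q E_\omega^0$ for the expectation over both the environment, drawn from $\Q$, and the walk. We need two standard consequences of reversibility, whose proof we include.

\begin{lemma}
\label{L:diffusive}
For every $t\ge0$, the environment $\tau_{X_t}\omega$ has law $\Q$ under $\bE$, and $\bE|X_t|^2\le t$.
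\end{lemma}

\begin{proof}
Let $F$ be bounded and measurable and let $|z|=1$. As $\omega_{0,z}=(\tau_z\omega)_{0,-z}$, shift invariance gives $\E[\omega_{0,z}F(\tau_z\omega,-z)]=\E[\omega_{0,-z}F(\omega,-z)]$. Summing over $z$ and dividing by $\E\pi_\omega(0)$, we obtain
\begin{equation}
\label{E:reversal}
\bE\,F(\tau_{X_1}\omega,-X_1)=\bE\,F(\omega,X_1).
\end{equation}
The process $(\tau_{X_t}\omega)_{t\ge0}$ is a Markov chain with transition operator $\Pi f(\omega):=E_\omega^0f(\tau_{X_1}\omega)$. Taking $F(\omega,z):=f(\omega)g(\tau_z\omega)$ in \eqref{E:reversal} shows that $\Q$ is reversible for this chain. This proves the first claim, and shows that $\Pi$ is a self-adjoint contraction on $L^2(\Q)$.

Next let $V_t(\omega):=E_\omega^0X_t$ for $t\ge1$. By the Markov property,
\[
V_t=(1+\Pi+\dots+\Pi^{t-1})V_1,
\]
with $\Pi$ acting on each coordinate. The polynomial $1+s+\dots+s^{t-1}$ is non-negative on $[-1,1]$, so $E_\Q(V_1\cdot V_t)\ge0$ by the spectral theorem. Given $\omega$ and $X_1$, the increment $X_{t+1}-X_1$ is distributed as $X_t$ in the environment $\tau_{X_1}\omega$. Hence
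\begin{equation}
\begin{aligned}
\bE|X_{t+1}|^2
&=1+\bE|X_t|^2+2\,\bE\bigl[X_1\cdot V_t(\tau_{X_1}\omega)\bigr]\\
&=1+\bE|X_t|^2-2E_\Q(V_1\cdot V_t)\le1+\bE|X_t|^2,
\end{aligned}
\end{equation}
where the second equality is \eqref{E:reversal} for $F(\omega,z):=z\cdot V_t(\omega)$. Since $X_0=0$ and $|X_1|=1$, the second claim follows by induction.
\end{proof}

It remains to test the Green's function against $(1+|x|^2)^{-1}$.

\begin{proof}[Proof of Lemma~\ref{L:key}]
Set
\begin{equation}
H:=\sum_{1\le t\le n/2}\frac1t
\qquad\text{and}\qquad
u_t(\omega):=P_\omega^0\bigl(\tau_{X_t}\omega\in\cA,\ |X_t|^2\le t/\epsilon\bigr).
\end{equation}
Lemma~\ref{L:diffusive} and Markov's inequality give $E_\Q(1-u_t)\le2\epsilon$ for all $t\ge1$. The non-negative random variable $\sum_{1\le t\le n/2}(1-u_t)/t$ thus has mean at most $2\epsilon H$. By Markov's inequality again, with $\Q$-probability at least $1-4\epsilon$,
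\begin{equation}
\label{E:good}
\sum_{1\le t\le n/2}\frac{u_t(\omega)}t\ge\frac H2.
\end{equation}

Fix $\omega$ satisfying \eqref{E:good} and put $S:=\{x\colon\tau_x\omega\in\cA\}$. On the event defining $u_t$ we have $X_t\in S$ and $1+|X_t|^2\le2t/\epsilon$. Therefore
\begin{equation}
\label{E:test}
\sum_{x\in S}\frac{\sG_{\omega,n}(x)}{1+|x|^2}
=\sum_{1\le t\le n/2}E_\omega^0\biggl(\frac{\one_{\{X_t\in S\}}}{1+|X_t|^2}\biggr)
\ge\frac\epsilon2\sum_{1\le t\le n/2}\frac{u_t(\omega)}t
\ge\frac{\epsilon H}4.
\end{equation}
The function $\sG_{\omega,n}$ vanishes where $|x|_\infty>n/2$. For $r\ge1$, the number of $x\in\Z^4$ with $|x|_\infty=r$ is $64r^3+16r\le80r^3$, and so
\begin{equation}
\label{E:volume}
\sum_{|x|_\infty\le n/2}\frac1{(1+|x|^2)^2}\le1+80H\le81H.
\end{equation}
This is where dimension four matters. The Cauchy--Schwarz inequality turns \eqref{E:test} and \eqref{E:volume} into
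\begin{equation}
\sum_{x\in S}\sG_{\omega,n}(x)^2\ge\frac{(\epsilon H/4)^2}{81H}=\Bigl(\frac\epsilon{36}\Bigr)^2H.
\end{equation}
Since $H\ge\log(\lfloor n/2\rfloor+1)\ge\frac12\log n$, this implies \eqref{E:key}.
\end{proof}

\section{Density estimate}
\label{S:density}

\noindent
Our last task is to show that most vertices have access to a trap. We use the Peierls argument (see Grimmett~\cite[Section~1.4]{Grimmett}). Let the edges of $\Z^2$ be closed independently with probability $q\in(0,\frac1{10}]$, and open otherwise. If the open cluster of the origin is finite, then the origin is surrounded by a dual circuit that crosses only closed edges. At most $m3^m$ dual circuits of length $m$ surround the origin. The cluster is therefore finite with probability at most
\begin{equation}
\label{E:Peierls}
\sum_{m\ge4}m(3q)^m\le10q\sum_{m\ge4}m\Bigl(\frac3{10}\Bigr)^m<q.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:density}]
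Fix $k\ge1$. Call an edge $b$ \emph{open} if $\xi_b<k$. Call a vertex $y$ \emph{marked} if $T_y$ has label $0$ and the fourteen other edges meeting $T_y$ have label~$k$. Let $D_k\in[0,\infty]$ be the least length of an open path from the origin to a marked vertex. This is a function of the labels alone. Whatever the sequence $(n_j)$ in \eqref{E:env}, open edges have conductance at least $1/n_{k-1}$ and marked vertices are entrances at scale~$n_k$. So it suffices to find $L_k$ with $\PP(D_k>L_k)\le10^{-k}$. Such an $L_k$ exists as soon as
\begin{equation}
\label{E:Dk}
\PP(D_k=\infty)<10^{-k}.
\end{equation}

Let $K$ be the open cluster of the origin within the plane $\Z^2\times\{(0,0)\}$. By \eqref{E:Peierls} with $q:=10^{-k}$, it is finite with probability less than $10^{-k}$. Now condition on the labels of the edges in this plane and suppose that $K$ is infinite. Pick vertices $y_1,y_2,\ldots\in K$ at mutual distances at least two. Whether $y_i$ is marked depends on fifteen edges, none of which lies in the plane, and these sets of edges are disjoint for distinct~$i$. The $y_i$ are thus marked independently, each with the same positive probability. Almost surely one of them is marked, and then $D_k<\infty$. This proves \eqref{E:Dk}.
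\end{proof}

\end{document}
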